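# Versal equivariant deformations of T-varieties of complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the miniversal equivariant deformation of every normal affine or complete variety with a torus action of complexity one. There is no restriction on the dimension, the polyhedra, the genus of the quotient curve or the characteristic. For a rational quotient curve, the base is an explicit product of local schemes. In general it is cut out of such a product by Brill–Noether equations. We deduce formulas for the tangent space, a classification of components, a sharp unobstructedness criterion for affine threefolds over $\mathbb P^1$, and equivariant unobstructedness of all smooth complete varieties of complexity one. We also construct a versal family for every proper polyhedral divisor on a projective space, in arbitrary complexity.

## 1. Introduction

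### 1.1 Setting

Let $k$ be an algebraically closed field of any characteristic. Let $M,N$ be dual lattices of rank $n\ge1$ and let $T=\operatorname{Spec}k[M]$. A *$T$-variety* is a normal variety $X$ with an effective $T$-action. Its *complexity* is $\dim X-n$.

The letter $R$ denotes a local Artinian $k$-algebra with maximal ideal $\mathfrak m$ and residue field $k$. An *equivariant deformation* of $X$ is a flat deformation over $R$ together with an extension of the action, where $T$ acts trivially on $R$. The first-order ones form the space $T^1(X)_0$. The base of a miniversal formal equivariant deformation is called the *hull* of $X$.

We use the classification of [AH, AHS], extended to all characteristics in [MN1, MN2]. An affine $T$-variety has the form $X(\mathcal D)=\operatorname{Spec}H^0(Y,\mathcal A)$, where $Y$ is normal and projective over an affine variety, and $\mathcal D=\sum\Delta_P\otimes P$ is a *proper polyhedral divisor* on $Y$. The $\Delta_P\subset N_{\mathbb Q}$ are polyhedra with a common pointed tail cone $\sigma$, and almost all equal $\sigma$. With $\omega=\sigma^\vee$,
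$$\mathcal D(u)=\sum_P\min u(\Delta_P)\,P,\qquad \mathcal A=\bigoplus_{u\in\omega\cap M}\mathcal O_Y(\lfloor\mathcal D(u)\rfloor)\chi^u .$$
Properness means that $\mathcal D(u)$ is $\mathbb Q$-Cartier and semiample for $u\in\omega$, and big for $u$ in the interior of $\omega$.

A $T$-variety of complexity one is covered by finitely many *charts* $U=X(\mathcal D_U)$, closed under intersection. The $\mathcal D_U=\sum\Delta_{U,p}\otimes p$ live on open sets $C_U$ that cover a smooth curve $C$. Put $\Delta_{U,p}=\emptyset$ for $p\notin C_U$. Then $\Delta_{U\cap U',p}=\Delta_{U,p}\cap\Delta_{U',p}$ is a face of both polyhedra. So the $\Delta_{U,p}$ and their faces form a polyhedral complex $\mathcal S_p$. If $X$ is complete, then $C$ is projective and each $\mathcal S_p$ covers $N_{\mathbb Q}$.

Let $\Gamma_p$ be the graph of vertices and bounded edges of $\mathcal S_p$. It equals $\{0\}$ for almost all $p$. It is connected if $X$ is affine or complete, by Lemma 1 below.

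### 1.2 Previous results

- **Devyatov** [D] treats complex affine threefolds over $C=\mathbb P^1$ with two-dimensional tail cone and lattice polyhedra. He computes $\dim T^1(X)_0$ and constructs a versal equivariant deformation over an affine space.
- **Ilten and Vollmert** [IV] construct equivariant deformations of rational $T$-varieties of complexity one from admissible Minkowski decompositions. They show that these span $T^1$ for smooth complete toric varieties.
- **Filip** [F2] treats complex affine *toric* varieties, extending [A1, AK, ACF, F1]. For any primitive degree, he constructs the universal equivariant deformation in all its negative multiples. He identifies the reduced components with maximal lattice-friendly Minkowski decompositions.

To my knowledge, [D] and [F2] are the strongest versality results for this problem in dimension at least three. The first is confined to lattice threefolds and the second to affine toric varieties.

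### 1.3 The local scheme

Let $\Gamma$ be a finite connected graph whose vertices are points of $N_{\mathbb Q}$ and whose edges are segments. For an oriented edge $e=(v,v')$, write $v'-v=\ell_ed_e$ with $d_e\in N$ primitive and $\ell_e>0$. For a $k$-algebra $Q$, let $G(Q)$ be the group of quotients of monic polynomials in $Q[t]$.

**Definition.** A point of $H_\Gamma(Q)$ consists of

- an element $s_v\in Q$ for each vertex $v$, with $s_v=0$ if $v\in N$;
- a homomorphism $\lambda_e:M\to G(Q)$ with values of degree $0$, for each oriented edge $e=(v,v')$.

These must satisfy two conditions.

**(H1)** $\prod_{e\in\gamma}\lambda_e=1$ for every closed edge path $\gamma$.

**(H2)** Whenever $u(d_e)\ge0$, the following is a polynomial:
$$\Phi_e(u):=\lambda_e(u)\,\frac{(t-s_{v'})^{\lfloor u(v')\rfloor}}{(t-s_v)^{\lfloor u(v)\rfloor}} .$$

Section 3 gives finitely many explicit equations for $H_\Gamma$ as a weighted cone in an affine space.

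Call $\Gamma$ *essential* unless all its vertices lie in $N$ and all the integers $\ell_e$ vanish in $k$. In characteristic zero, the only inessential graphs are single lattice points. For essential $\Gamma$, translation in $t$ gives a splitting $H_\Gamma\cong\mathbb A^1\times H^\circ_\Gamma$. For inessential $\Gamma$, put $H^\circ_\Gamma=H_\Gamma$.

### 1.4 New results

Call $p\in C$ essential if $\Gamma_p$ is, and let $r$ be the number of essential points. Let $g$ be the genus of $C$. Define
$$b=\begin{cases}0&\text{if $C$ is affine},\\ \max(r-3,0)&\text{if }C=\mathbb P^1,\\ (n+3)g-3+r+\epsilon&\text{if $C$ is projective and }g\ge1.\end{cases}$$
Here $\epsilon=1$ if $g=1$, $r=0$ and $\sum_pv_p=0$ in $N\otimes k$, where $v_p$ is any vertex of $\Gamma_p$. Otherwise $\epsilon=0$.

**Theorem A.** *Let $X$ be a $T$-variety of complexity one whose graphs $\Gamma_p$ are connected, for example any affine or complete one. Let $W$ be the formal completion at the origin of*
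$$\mathbb A^b\times\prod_{p\in C}H^\circ_{\Gamma_p}.$$
*The hull of $X$ is the closed formal subscheme of $W$ defined by the entries of the matrices $\Psi_{U,u}$ constructed in Section 4. Here $U$ runs over the charts with $C_U$ projective, $u\in\omega_U\cap M$, and $\Psi_{U,u}$ has size $h^1\times h^0$, where $h^i=h^i(C,\lfloor\mathcal D_U(u)\rfloor)$.*

*In particular, the hull is $W$ if $C$ is affine or $C=\mathbb P^1$.*

For an edge $e=(v,v')$, let $q$ be the least positive integer such that the line through $qv$ and $qv'$ meets $N$. Put
$$\nu_e=\Big\lfloor\tfrac1q\min\big\{\#(N\cap(qv,qv']),\ \#(N\cap[qv,qv'))\big\}\Big\rfloor .$$
If $e$ has a lattice endpoint, then $\nu_e=\lfloor\ell_e\rfloor$. Call $e$ *lattice-free* if $e\cap N=\emptyset$. Let $\tau(\Gamma)=\dim T_0H_\Gamma$; Proposition 4 computes it for every $\Gamma$.

**Corollary B.** *In Theorem A, let $C=\mathbb P^1$.*

1. $\dim T^1(X)_0=\sum_p\tau(\Gamma_p)-\min(r,3)$.
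2. *The irreducible components of the hull correspond bijectively to the choices of a maximal decomposition (§3.3) of each $\Gamma_p$. If these have $m_p$ summands, the component has dimension $\sum_pm_p-\min(r,3)$.*
3. *Suppose all $\Gamma_p$ are trees, as they are for all surfaces and all affine threefolds. Then*
$$\tau(\Gamma_p)=\#\{\text{non-lattice vertices}\}-\#\{\text{lattice-free edges}\}+\sum_e\nu_e .$$
*The hull is smooth if and only if every edge with two non-lattice endpoints is lattice-free and satisfies $\nu_e\le\ell_e$.*

Devyatov's dimension formula and unobstructedness follow from (1) and (3) when all vertices are lattice points.

**Corollary C.** *Every smooth complete $T$-variety of complexity one has a smooth hull, of dimension*
$$\dim H^1(X,T_X)^T=b+\sum_p\max(m_p-1,0).$$
*Here $m_p$ is the number of connected components that remain when the lattice vertices are removed from the union of the bounded faces of $\mathcal S_p$ in $N_{\mathbb R}$.*

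In contrast, non-equivariant deformations of smooth complete toric varieties can be obstructed [IT].

The first step of the proof works in any complexity. A *deformation of $(Y,\mathcal A)$* is a flat deformation $Y_R$ of $Y$ with an $R$-flat graded quasi-coherent algebra $\mathcal B$ deforming $\mathcal A$, such that $\mathcal B_0=\mathcal O_{Y_R}$. We say that *sections lift* if $H^0(\mathcal B)\to H^0(\mathcal A)$ is surjective.

**Theorem D.** *Suppose $\mathcal D(u)$ is ample for all $u$ in the interior of $\omega$. Then $\mathcal B\mapsto\operatorname{Spec}H^0(\mathcal B)$ is an equivalence from the deformations of $(Y,\mathcal A)$ whose sections lift to the equivariant deformations of $X(\mathcal D)$. It commutes with base change.*

The hypothesis is automatic on curves and on projective spaces. Theorem E in Section 6 deduces an explicit algebraic versal family for every proper polyhedral divisor on $\mathbb P^c$.

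**Credit for ideas.** Multiplicative closing conditions along the cycles of a polyhedron go back to Altmann [A1]. Vertex parameters and short edges appear in [A2, ACF], and monic polynomials as coordinates appear in [D, F1, F2]. Moving Minkowski summands along the curve is the construction of [IV]. Lifting of sections is the classical condition for blowing down a deformation; see [W], and [P] for $\mathbb C^*$-surface singularities. For the graph of a single polyhedron over $\mathbb C$, Propositions 4 and 5 recover Altmann's description of toric $T^1$ [A2] and Filip's component theorem [F2]. I claim no novelty for that case. The proofs below do not depend on these results.

## 2. Proof of Theorem D

Flat $R$-modules are free. We use two standard facts, both proved by induction on the length of $R$.

**(F1)** A map of flat $R$-modules that is injective, or bijective, modulo $\mathfrak m$ is itself injective, or bijective.

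**(F2)** Let $\mathcal F$ be a sheaf of flat $R$-modules such that $H^0(\mathcal F)\to H^0(\mathcal F/\mathfrak m\mathcal F)$ is surjective. Then any lift of a basis of the target is an $R$-basis of $H^0(\mathcal F)$. In particular, $H^0(\mathcal F)$ is flat and commutes with base change.

A vertex of a polyhedron is *$u$-minimal* if $u$ attains its minimum there.

**Lemma 1.** *Let $\Delta$ have pointed tail cone $\sigma$, and let $u\in\sigma^\vee$. From any vertex to any $u$-minimal vertex there is a path of bounded edges along which $u$ does not increase.*

*Proof.* At a vertex that is not $u$-minimal, $u$ decreases along some edge. This edge is bounded because $u\in\sigma^\vee$. Repeating this, we reach some $u$-minimal vertex. Taking a form with a unique minimum shows that the graph of any pointed polyhedron is connected. Now apply this to the face on which $u$ is minimal. ∎

Let $K=k(Y)$ and $A=H^0(Y,\mathcal A)\subset K[M]$. For $w$ in the interior of $\omega$, let $\Delta^w$ denote the face of $\Delta$ on which $w$ is minimal. These are exactly the bounded faces of a polyhedron with tail $\sigma$. Put $\mathcal D^w=\sum\Delta_P^w\otimes P$. It can be evaluated on all of $M$.

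For a closed point $y\in Y$, put $\Delta_y=\sigma+\sum_{P\ni y}\Delta_P$. A bounded face $F$ of $\Delta_y$ is uniquely a sum of faces $F_P$ of the $\Delta_P$. Define
$$A(y,F)=\bigoplus_{u\in M}\mathcal O_Y\Big(\sum_{P\ni y}\lfloor\min u(F_P)\rfloor P\Big)_y\,\chi^u\subset K[M].$$
If $F'\subset F$, then $F'_P\subset F_P$ for all $P$, and so $A\subset A(y,F)\subset A(y,F')$.

**Lemma 2.** *$A(y,F)$ is the localization of $A$ at the homogeneous elements that are invertible in $A(y,F)$.*

*Proof.* (Compare the localization formula in [AHS].) Choose $w$ with $F=\Delta_y^w$. After replacing $w$ by a multiple, $\mathcal D(w)$ is an ample Cartier divisor with a section $f\in A_w$ that does not vanish at $y$. Its nonvanishing locus $Y_f$ is affine.

For $u\in M$ and $j\gg0$, we have $u+jw\in\omega$ and $\mathcal D(u+jw)=\mathcal D^w(u)+j\mathcal D(w)$. Hence
$$(A_f)_u=\bigcup_jf^{-j}A_{u+jw}=H^0(Y_f,\lfloor\mathcal D^w(u)\rfloor)\chi^u.\tag{1}$$
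Localizing further at the point $y$ of $Y_f=\operatorname{Spec}(A_f)_0$ gives $A(y,F)$. ∎

An equivariant deformation of $X(\mathcal D)$ is a flat $M$-graded $R$-algebra $B$ with reduction $A$. Let $\mathcal K$ be its localization at all homogeneous elements with nonzero reduction. Let $B(y,F)$ be its localization at the homogeneous elements whose reductions are invertible in $A(y,F)$. These rings are flat, with reductions $K[M]$ and $A(y,F)$. By (F1),
$$B\subset B(y,F)\subset B(y,F')\subset\mathcal K\qquad\text{for }F'\subset F.$$

**Lemma 3.** *If $[v,v']$ is an edge of $\Delta_y$ and $u\in M$ satisfies $u(v)\le u(v')$, then $B(y,v)_u\subset B(y,v')_u$.*

*Proof.* Let $F=[v,v']$. The form $u$ is minimal on $F$ at $v$, hence on each $F_P$ at $v_P$. So $A(y,F)_u=A(y,v)_u$. By (F1), $B(y,v)_u=B(y,F)_u\subset B(y,v')_u$. ∎

*Proof of Theorem D.* Given $B$, define for $u\in\omega\cap M$
$$\mathcal B_{u,y}=\bigcap_{v\text{ vertex of }\Delta_y}B(y,v)_u,\qquad \mathcal B_u(V)=\bigcap_{y\in V}\mathcal B_{u,y}\quad(\emptyset\ne V\subset Y\text{ open}).$$
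Then $\mathcal B=\bigoplus\mathcal B_u$ is a sheaf of algebras. By Lemmas 1 and 3, $\mathcal B_{u,y}=B(y,v)_u$ for every $u$-minimal vertex $v$.

Fix $y$, $u$ and such a vertex $v$. Take $w$ and $f$ as in Lemma 2 for $F=v$, and lift $f$ to $\tilde f\in B_w$. Remove from $Y_f$ the divisors $P$ that miss $y$ and have $\Delta_P\neq\sigma$. At each remaining point $y'$, the face $\Delta^w_{y'}$ is a $u$-minimal vertex.

So near $y$, the sheaves $\mathcal B_0$ and $\mathcal B_u$ are those associated with $(B_{\tilde f})_0$ and $(B_{\tilde f})_u$. By (1), $\mathcal B$ is a deformation of $(Y,\mathcal A)$. The submodule $B_u\subset H^0(\mathcal B_u)$ surjects onto $A_u$. Thus sections lift, and $B=H^0(\mathcal B)$ by (F2).

Conversely, let $\mathcal B'$ be a deformation whose sections lift. By (F2), $B=H^0(\mathcal B')$ deforms $A$, compatibly with base change. We must show that the sheaf $\mathcal B$ built from $B$ is $\mathcal B'$.

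By (F1), $\mathcal K$ is also the homogeneous localization of the generic stalk of $\mathcal B'$, and it contains all stalks of $\mathcal B'$. Let $v$ be $u$-minimal. Write an element of $B(y,v)_u$ as $x/s$, where $x\in B_{u+u'}$ and $s\in B_{u'}$ has reduction $\bar s$ invertible in $A(y,v)$. We have
$$\bar s^{-1}\mathcal A_{u+u',y}\subset A(y,v)_u=\mathcal A_{u,y}.$$
So multiplication $s:\mathcal B'_{u,y}\to\mathcal B'_{u+u',y}$ is bijective modulo $\mathfrak m$, and hence bijective. Therefore $x/s\in\mathcal B'_{u,y}$. This gives $\mathcal B_{u,y}\subset\mathcal B'_{u,y}$, and equality follows from (F1). Both constructions respect isomorphisms. ∎

## 3. The scheme $H_\Gamma$

### 3.1 Equations and symmetries

For $e=(v,v')$, put $\delta_e(u)=\lfloor u(v')\rfloor-\lfloor u(v)\rfloor$. This is the degree of $\Phi_e(u)$.

For each edge, fix an orientation and a basis $u_1,\dots,u_n$ of $M$ with $u_1(d_e)=1$ and $u_i(d_e)=0$ for $i\ge2$. By (H2),
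$$\Phi_e(u_1)=F_e\ \text{ is monic of degree }\delta_e(u_1),\qquad \Phi_e(u_i)=1\quad(i\ge2).$$
Conversely, for arbitrary $s_v$ and $F_e$, these equalities define a homomorphism $\lambda_e$. We therefore take as coordinates the $s_v$ with $v\notin N$ and the non-leading coefficients of the $F_e$.

Condition (H1) need only be checked on a basis of cycles and a basis of $M$. After clearing denominators, it consists of polynomial identities.

Condition (H2) says that the remainders of certain divisions by monic polynomials vanish. Let $\mu$ be a common denominator of the vertices. Then $\Phi_e(u+\mu u')=\Phi_e(u)\Phi_e(\mu u')$. So it suffices to impose (H2), for both orientations, on the finitely many $u=\sum a_iu_i$ with $|a_i|\le\mu$.

Thus $H_\Gamma$ is an affine scheme with finitely many explicit equations. Rescaling $t$ gives a $\mathbb G_m$-action with positive weights on the coordinates. The origin is the point $s_v=0$, $\lambda_e=1$.

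The additive group acts by $\Phi_e(u)(t)\mapsto\Phi_e(u)(t-a)$ and by $s_v\mapsto s_v+a$ for $v\notin N$. This is well defined, because $u\mapsto((t-a)/t)^{u(v)}$ is a homomorphism for $v\in N$. Let $\partial\in T_0H_\Gamma$ be the tangent vector of this action at the origin.

If $\Gamma$ is inessential, the coordinates show that $\partial=0$. If $\Gamma$ is essential, there is a function $\zeta$ of weight one that translation sends to $\zeta+a$. If some vertex $v$ is not in $N$, take $\zeta=s_v$. Otherwise take $-1/\ell_e$ times the subleading coefficient of $F_e$, for an edge with $\ell_e\ne0$ in $k$. Then
$$H_\Gamma\cong\mathbb A^1\times H^\circ_\Gamma,\qquad H_\Gamma^\circ=\{\zeta=0\},\qquad d\zeta(\partial)=1 .$$

### 3.2 The tangent space

Choose a lattice point $z_e$ on each edge that has one, and put $z_e=0$ on the other edges.

**Proposition 4.** *$T_0H_\Gamma$ is the space of scalars $y_v$ and $\eta_{e,j}$, indexed by vertices $v$, unoriented edges $e$ and integers $j\ge1$, subject to the following conditions.*

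- *$y_v=0$ for $v\in N$, and $y_v=y_{v'}$ for each lattice-free edge $(v,v')$.*
- *$\eta_{e,j}=0$ for $j>\nu_e$.*
- *For each closed path $\gamma$, the following hold in $N\otimes k$:*
$$\sum_{e=(v,v')\in\gamma}\big(\eta_{e,1}d_e+(y_{v'}-y_v)z_e\big)=0,\qquad\sum_{e\in\gamma}\eta_{e,j}d_e=0\quad(j\ge2).$$

*Proof.* We first show that
$$\min\{|\delta_e(u)|:u(d_e)\ne0\}=\nu_e,\ \text{ and the minimum is attained with }u(d_e)=\pm1.\tag{2}$$
The values $u(v)$ with $u(d_e)=0$ fill the group $\frac1q\mathbb Z/\mathbb Z$. Put $\alpha=qu_1(v)$ and $\beta=qu_1(v')$. For $u(d_e)=j$ we get
$$\delta_e(u)=\lfloor(j\beta+i)/q\rfloor-\lfloor(j\alpha+i)/q\rfloor,$$
and every residue $i$ modulo $q$ occurs.

So $|\delta_e(u)|$ counts the integers of one residue class in an interval. The interval is $(j\alpha,j\beta]$ if $j>0$ and $[|j|\alpha,|j|\beta)$ if $j<0$. The smallest count over all classes is the number of integers in the interval, divided by $q$ and rounded down. For each sign of $j$ this is least when $|j|=1$, since multiplication by $|j|$ is injective. This proves (2).

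Now work over $k[\varepsilon]/(\varepsilon^2)$. Write $s_v=\varepsilon y_v$ and $\lambda_e(u)=1+\varepsilon\sum_{j\ge1}u(x_{e,j})t^{-j}$ with $x_{e,j}\in N\otimes k$. Condition (H1) says that $\sum_{e\in\gamma}x_{e,j}=0$. Put $y=y_{v'}-y_v$. Condition (H2) for both orientations of $e$ says
$$u(x_{e,j})=0\quad\text{if }j\ge2\text{ and }j>|\delta_e(u)|,\tag{3}$$
$$u(x_{e,1})=\lfloor u(v)\rfloor\,y\quad\text{if }\delta_e(u)=0.\tag{4}$$
By (2), condition (3) means that $x_{e,j}=\eta_{e,j}d_e$, with $\eta_{e,j}=0$ for $j>\nu_e$.

If $e$ contains the lattice point $z_e$, then $\delta_e(u)=0$ implies $\lfloor u(v)\rfloor=u(z_e)$.

If $e$ is lattice-free, then (4) forces $y=0$. Indeed, for $q>1$ there are $u,u'$ orthogonal to $d_e$ with $\lfloor(u+u')(v)\rfloor=\lfloor u(v)\rfloor+\lfloor u'(v)\rfloor+1$, and we apply (4) to $u$, $u'$ and $u+u'$. For $q=1$, the interval $u_1(e)$ contains no integer, and we add the equations (4) for $u_1$ and $-u_1$.

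In both cases the remaining content of (4) is that $u(x_{e,1}-yz_e)=0$ whenever $\delta_e(u)=0$. By (2), this means $x_{e,1}=yz_e+\eta_{e,1}d_e$, with $\eta_{e,1}=0$ if $\nu_e=0$. ∎

For a tree there are no cycle conditions. This gives the formula for $\tau$ in Corollary B(3).

### 3.3 Components

A *summand* of $\Gamma$ is a map $\xi$ from the vertices to $N_{\mathbb Q}$ such that $\xi(v')-\xi(v)\in\mathbb Q_{\ge0}d_e$ for every edge $e=(v,v')$. Summands are taken up to translation by $N$.

A *decomposition* of $\Gamma$ is an unordered family of nonzero summands $\xi_1,\dots,\xi_m$ with two properties. For suitable representatives, $\sum_i\xi_i(v)=v$ for all $v$. For each $v$, at most one $\xi_i(v)$ lies outside $N$. For the graph of a polyhedron, these are the admissible Minkowski decompositions of [IV].

There are finitely many decompositions, since $\xi_i(v)\in N\cup(v+N)$ and the edge lengths of the summands add up to $\ell_e$. Adding up groups of summands gives a *coarsening*. A decomposition is *maximal* if it is not a proper coarsening of another.

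**Proposition 5.** *The irreducible components of $H_\Gamma$ correspond bijectively to the maximal decompositions of $\Gamma$. The dimension of a component is the number of summands.*

*Proof.* A decomposition $\xi$ defines a morphism $\pi_\xi:\mathbb A^m\to H_\Gamma$ by
$$\Phi_e(u)=\prod_i(t-a_i)^{\lfloor u(\xi_i(v'))\rfloor-\lfloor u(\xi_i(v))\rfloor},\qquad s_v=a_i\ \text{ if }\xi_i(v)\notin N .$$

Conversely, take a $k$-point of $H_\Gamma$. By (H1), $\lambda_e=\lambda_{v'}/\lambda_v$ for homomorphisms $\lambda_v$ with values of degree $0$. These are unique up to a common factor. For $a\in k$,
$$\operatorname{ord}_a\big(\lambda_v(u)(t-s_v)^{\lfloor u(v)\rfloor}\big)=\lfloor u(\xi_a(v))\rfloor$$
for a unique vector $\xi_a(v)$. It lies in $N$ if $a\ne s_v$, and in $v+N$ if $a=s_v$. By (H2), each $\xi_a$ is a summand. Comparing degrees gives $\sum_a\xi_a(v)=v$. Changing the common factor only translates the $\xi_a$ by lattice vectors.

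Thus the $k$-points of $H_\Gamma$ are exactly the decompositions with summands labelled by distinct elements of $k$. The point $\pi_\xi(a_1,\dots,a_m)$ is obtained by adding up the summands with equal $a_i$.

It follows that $\pi_\xi^{-1}(0)=\{0\}$. Since $\pi_\xi$ is homogeneous, it is finite. Its image is therefore closed, irreducible and of dimension $m$. These images cover $H_\Gamma$. The image of $\pi_{\xi'}$ lies in that of $\pi_\xi$ exactly when $\xi'$ is a coarsening of $\xi$. ∎

### 3.4 Smoothness for trees

**Proposition 6.** *Let $\Gamma$ be a tree. Then $H_\Gamma$ is smooth at $0$ if and only if every edge with two non-lattice endpoints is lattice-free and has $\nu_e\le\ell_e$.*

*Proof.* Suppose the condition holds. Then $\nu_e\le\ell_e$ for all edges. Choose values $s_v$ at the non-lattice vertices that agree along lattice-free edges. Let $s_e$ be their value at a non-lattice endpoint of $e$, or $0$ if there is none. Choose monic polynomials $G_e$ of degree $\nu_e$, and put
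$$\Phi_e(u)=G_e^{\,u(d_e)}\,(t-s_e)^{\lfloor u(v'-\nu_ed_e)\rfloor-\lfloor u(v)\rfloor}.$$
The resulting $\lambda_e$ is a homomorphism. Both exponents are nonnegative when $u(d_e)\ge0$. We obtain an injective morphism $\mathbb A^{\tau(\Gamma)}\to H_\Gamma$ through the origin, so $H_\Gamma$ is smooth there.

Conversely, suppose $H_\Gamma$ is smooth at $0$, and let $e$ be an edge. By Proposition 4, the restriction $H_\Gamma\to H_e$ is surjective on tangent spaces. So minimal generators of the maximal ideal of $\widehat{\mathcal O}_{H_e,0}$ pull back to part of a regular system of parameters. They therefore satisfy no relation, and $H_e$ is smooth at $0$. In particular, $\dim H_e=\tau(e)$.

Let both endpoints of $e$ be non-lattice. A decomposition of $e$ consists of $i\le\ell_e$ lattice segments and one or two further summands. If there are two, each of them has a lattice endpoint, so $e$ contains at least $i+1$ lattice points. Now apply Proposition 5.

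If $e$ meets $N$, then $\nu_e=\#(e\cap N)>\ell_e-1$. This gives $\dim H_e\le\nu_e+1<\nu_e+2=\tau(e)$, a contradiction. So $e$ is lattice-free, and $1+\nu_e=\tau(e)=\dim H_e\le1+\ell_e$. ∎

## 4. Proof of Theorem A

### Step 1. Vertex systems

Let $K=k(C)$. For a vertex $v$ of $\Gamma_p$, recall that $A(p,v)=\bigoplus_{u\in M}\mathcal O_C(\lfloor u(v)\rfloor p)_p\chi^u$. A *vertex system* over $R$ consists of

- a deformation $C_R$ of $C$, with generic stalk $K_R$;
- a flat graded deformation $\mathcal K$ of $K[M]$ with $\mathcal K_0=K_R$;
- for each $p$ and each vertex $v$ of $\Gamma_p$, a flat graded subalgebra $B(p,v)\subset\mathcal K$ with reduction $A(p,v)\subset K[M]$ and with $B(p,v)_0=\mathcal O_{C_R,p}$.

We require two conditions.

**(V1)** $B(p,v)_u\subset B(p,v')_u$ whenever $(v,v')$ is an edge of $\Gamma_p$ and $u(v)\le u(v')$.

**(V2)** Each element of $\mathcal K$ lies in $B(p,0)$ for almost all $p$.

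Lifting the characters of a basis of $M$ gives a trivialization $\mathcal K=K_R[M]$. By (F1), each $B(p,v)_u$ is free of rank one over $\mathcal O_{C_R,p}$. Hence
$$B(p,v)_u=\mathcal O_{C_R}(D_{p,v}(u))_p\,\chi^u$$
for a Cartier divisor $D_{p,v}(u)$ supported at $p$, of degree $\lfloor u(v)\rfloor$. Condition (V2) says that $D_{p,0}=0$ for almost all $p$.

For a chart $U$ and $u\in\omega_U\cap M$, consider the modules $\bigcap_vB(p,v)_u$, where $v$ runs over the vertices of $\Delta_{U,p}$. By (V1) and Lemma 1, this intersection equals $B(p,v)_u$ for any $u$-minimal $v$. So these modules are the stalks of a line bundle $\mathcal B_{U,u}$, and $\mathcal B_U=\bigoplus_u\mathcal B_{U,u}$ deforms $\mathcal A_U$.

**Claim.** *Equivariant deformations of $X$ are equivalent to vertex systems for which the sections of all $\mathcal B_U$ lift.*

Let $X_R$ be a deformation, with coordinate ring $B_U$ on $U$. Section 2 attaches to $B_U$ the localizations $\mathcal K_U$ and $B_U(p,v)$. For $U'\subset U$, restriction induces maps $\mathcal K_U\to\mathcal K_{U'}$ and $B_U(p,v)\to B_{U'}(p,v)$, for each vertex $v$ of $\Delta_{U',p}$. These maps are bijective by (F1). Since the charts are closed under intersection, we obtain one ring $\mathcal K$ with well-defined subrings $B(p,v)$.

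Condition (V1) is Lemma 3. Condition (V2) holds because a nonzero homogeneous element of $K[M]$ is invertible in $A(p,0)$ for almost all $p$. By (V1) for $u=0$ and the connectedness of $\Gamma_p$, the ring $B(p,v)_0$ does not depend on $v$. So the deformations of the $C_U$ given by Theorem D glue to a deformation $C_R$. Theorem D also shows that sections lift and that $B_U=H^0(\mathcal B_U)$.

Conversely, take a vertex system whose sections lift. By (F2), $B_U=H^0(\mathcal B_U)\subset\mathcal K$ deforms $k[U]$. For $U'\subset U$, the inclusion $B_U\subset B_{U'}$ defines an open immersion, because its reduction does. So the $\operatorname{Spec}B_U$ glue to an equivariant deformation of $X$. The elements inverted in forming $B_U(p,v)$ are units of $B(p,v)$, so $B_U(p,v)=B(p,v)$ by (F1). The two constructions are therefore inverse, which proves the claim.

### Step 2. The structure at one vertex

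Fix $p$ and $v$, and write $D=D_{p,v}$. Since $B(p,v)$ is a ring, the divisor $D(u+u')-D(u)-D(u')$ is effective. Its degree is $0$ or $1$, and it is zero when its degree is $0$. In particular, $D$ is additive if $v\in N$.

Suppose instead that $v$ has order $\mu\ge2$ modulo $N$. Choose $w\in M$ with $w(v)\equiv1/\mu$ modulo $\mathbb Z$. Each $u$ is uniquely $iw+u_0$ with $0\le i<\mu$ and $u_0(v)\in\mathbb Z$. By the degree argument, $D(u)=iD(w)+D(u_0)$, and $D$ is additive in $u_0$.

Put $S=D(\mu w)-\mu D(w)$. Then $D(u+u')-D(u)-D(u')$ equals $0$ if $i+i'<\mu$, and equals $S$ otherwise. So $S$ is effective of degree one, and $D(u)-\lfloor u(v)\rfloor S$ is additive.

In all cases we obtain a unique expression
$$D_{p,v}(u)=\lfloor u(v)\rfloor S_v+\Lambda_{p,v}(u),\qquad\Lambda_{p,v}\text{ additive},\tag{5}$$
where $S_v=0$ if $v\in N$, and $S_v$ is effective of degree one otherwise.

### Step 3. Separating local and global data

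Choose a vertex $v_p$ of each $\Gamma_p$. A vertex system determines the algebra
$$\mathcal L=\bigoplus_{u\in M}\mathcal O_{C_R}\Big(\sum_p\Lambda_{p,v_p}(u)\Big)\chi^u\subset\mathcal K$$
of a $T$-torsor on $C_R$. Its reduction $L$ depends only on $X$ and the $v_p$.

For each $p$, the vertex system also determines a *local datum*. This consists of the divisors $S_v$ and the divisors $E_e(u)=D_{p,v'}(u)-D_{p,v}(u)$ for the edges $e=(v,v')$ of $\Gamma_p$. Neither $\mathcal L$ nor the local data depend on the trivialization of $\mathcal K$. By (5) and (V1), they satisfy:

1. $E_e(u)$ has degree $\delta_e(u)$, and is effective if $u(d_e)\ge0$.
2. $E_e(u)-\lfloor u(v')\rfloor S_{v'}+\lfloor u(v)\rfloor S_v$ is additive in $u$.
3. The $E_e$ sum to zero along closed paths.

Conversely, take any deformation $(C_R,\mathcal L)$ of $(C,L)$ and any local data with these properties. Let $\mathcal K$ be the generic stalk of $\mathcal L$, and put
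$$B(p,v)_u=\mathcal L_u\Big(\lfloor u(v_p)\rfloor S_{v_p}+\sum_eE_e(u)\Big)_p,$$
where the sum runs along a path from $v_p$ to $v$. This defines a subalgebra, by property 2 and the superadditivity of $\lfloor u(v)\rfloor$. We obtain a vertex system, and the two constructions are inverse.

Now let $t\in\mathcal O_{C_R,p}$ lift a uniformizer. The coordinate ring of an effective divisor of degree $j$ at $p$ is $R$-free with basis $1,t,\dots,t^{j-1}$. So the divisor has a unique equation that is a monic polynomial of degree $j$ in $t$, and this polynomial reduces to $t^j$. Every divisor at $p$ is a difference of effective ones.

Hence the divisors supported at $p$ form the subgroup of $G(R)$ generated by such polynomials, and the effective ones are the polynomials in it. Let $t-s_v$ be the equation of $S_v$ for $v\notin N$, and let $\Phi_e(u)$ be the equation of $E_e(u)$. Properties 1–3 become the definition of $H_{\Gamma_p}$. So **the local data at $p$ are the $R$-points of the completion $\widehat H_{\Gamma_p}$ at the origin**. This identification commutes with base change.

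### Step 4. The miniversal vertex system

Let $\mathcal V$ and $\mathcal T$ be the deformation categories of vertex systems and of $(C,L)$. Consider the Atiyah sequence of $L$:
$$0\to N\otimes\mathcal O_C\to\mathcal E\to T_C\to0 .$$
The infinitesimal automorphisms, first-order deformations and obstructions of $\mathcal T$ are given by $H^0(\mathcal E)$, $H^1(\mathcal E)$ and $H^2(\mathcal E)=0$. So $\mathcal T$ has a miniversal family over a smooth formal base $Z$ of dimension $h^1(\mathcal E)$.

On this family, choose lifts $t_p$ of uniformizers at the finitely many $p$ with $\Gamma_p\ne\{0\}$. By Step 3,
$$W_1:=Z\times_{\mathcal T}\mathcal V\cong Z\times\prod_p\widehat H_{\Gamma_p}.$$
The map $W_1\to\mathcal V$ is a base change of the smooth map $Z\to\mathcal T$. So it is smooth, which means that the family over $W_1$ is versal.

The fibres of $\mathcal V\to\mathcal T$ are prorepresentable, so $\mathcal V$ inherits the Rim–Schlessinger condition from $\mathcal T$. Therefore $\mathcal V$ has a miniversal base $W_0$, and the versal family is induced by a smooth map $W_1\to W_0$ [S, St].

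We compute the kernel of $TW_1\to TW_0$. A vector in it has zero component in $TZ$. Its local data are the pullback of the trivial ones under an element of $H^0(\mathcal E)$. Such an element acts on divisors through its vector field $\theta\in H^0(T_C)$.

The trivial local data consist of multiples of the divisor $t_p=0$. This divisor is moved to $t_p+\varepsilon\,\theta(t_p)(p)=0$. So the kernel is
$$\big\{(\theta(t_p)(p)\,\partial_p)_p:\theta\in\mathfrak a\big\},\qquad\mathfrak a=\operatorname{im}\big(H^0(\mathcal E)\to H^0(T_C)\big).$$
Here $\partial_p$ is the vector of §3.1, which is nonzero exactly at the essential points. The space $\mathfrak a$ is as follows.

- If $C$ is affine, then $\mathfrak a=H^0(T_C)$. Its elements take arbitrary values on any finite set.
- If $C=\mathbb P^1$, then $\mathfrak a=H^0(\mathcal O(2))$.
- If $C$ is elliptic, the obstruction to lifting a nonzero vector field is the degree of $L$ in $N\otimes k$. So $\mathfrak a=k$ if this degree vanishes, and $\mathfrak a=0$ otherwise. For $r=0$ the degree is $\sum_pv_p$.
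- If $C$ is projective and $g\ge2$, then $\mathfrak a=0$.

In each case the kernel has dimension $\rho=\min(r,\dim\mathfrak a)$. The forms $d\zeta_p$ at any $\rho$ essential points restrict to a basis of its dual. Setting these $\rho$ functions $\zeta_p$ equal to zero therefore gives a formal subscheme of $W_1$ that maps isomorphically onto $W_0$. It is the completion of
$$\mathbb A^{h^1(\mathcal E)+r-\rho}\times\prod_pH^\circ_{\Gamma_p}.$$

For affine $C$ the exponent is $0$. For projective $C$ we have $h^0(\mathcal E)=n+\dim\mathfrak a$ and $\chi(\mathcal E)=(n+3)(1-g)$. The exponent is then $(n+3)g-3+\max(r,\dim\mathfrak a)$, which equals $b$. Thus $W$ is miniversal for $\mathcal V$.

### Step 5. Lifting sections

Sections always lift when $C_U$ is affine. Let $C_U$ be projective and let $u\in\omega_U\cap M$. On the formal curve over $W$, choose an effective relative divisor $E$ of such large degree that $\mathcal B_{U,u}(E)$ has no $H^1$ on the closed fibre. Consider
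$$H^0(\mathcal B_{U,u}(E))\longrightarrow H^0(\mathcal B_{U,u}(E)|_E).$$
This is a map of finite free $\mathcal O_W$-modules. After any Artinian base change, its kernel and cokernel are $H^0$ and $H^1$ of $\mathcal B_{U,u}$.

Row and column operations split it into an identity matrix and a matrix $\Psi_{U,u}$ with entries in the maximal ideal. The latter has size $h^1\times h^0$. Over $R$, sections lift exactly when $\ker(\Psi_{U,u}\otimes R)\subset R^{h^0}$ surjects onto $k^{h^0}$. By Nakayama's lemma, this means $\Psi_{U,u}\otimes R=0$.

By Step 1, the equivariant deformations of $X$ form the full subcategory of $\mathcal V$ defined by these conditions. Its preimage in $W$ is smooth over it and has the same tangent space, so this preimage is the hull.

On $\mathbb P^1$, every line bundle has $h^0=0$ or $h^1=0$, so there are no equations. This completes the proof of Theorem A. ∎

## 5. Consequences

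*Proof of Corollary B.* The hull is $W$. Its tangent space has dimension $\max(r-3,0)+\sum_p\tau(\Gamma_p)-r$, which proves (1).

An integral weighted cone stays integral after completion at its vertex, because the associated graded ring for the weight filtration is a domain. So (2) follows from Proposition 5. Part (3) follows from Propositions 4 and 6. For an affine threefold over $\mathbb P^1$ the tail cone is nonzero, so each $\Gamma_p$ is a path. ∎

**Example.** Let $N=\mathbb Z^2$ and let $\sigma$ be spanned by $(1,1)$ and $(-1,1)$. For a segment $e$ and $r\ge3$, consider the affine threefold defined by $(e+\sigma)\otimes(p_1+\dots+p_r)$ on $\mathbb P^1$.

Take $e=[(-\frac12,1),(\frac12,1)]$, with vertex parameters $s,s'$ and $F_e=t-f$. For $u(d_e)=j$,
$$\Phi_e(u)=(t-f)^j\Big(\frac{t-s'}{t-s}\Big)^{\lfloor j/2\rfloor}.$$
Condition (H2) says that $t-s$ divides $(t-f)(t-s')$, that is, $(s-f)(s-s')=0$. So the hull has coordinate ring
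$$k[[x_1,y_1,\dots,x_r,y_r,z_1,\dots,z_{r-3}]]/(x_1y_1,\dots,x_ry_r),$$
with $2^r$ components.

Take instead $e=[(-\frac18,\frac32),(\frac58,\frac32)]$. This edge is lattice-free, with $\nu_e=1$ and $\ell_e=\frac34$. By Propositions 4 and 5, $H_e^\circ$ is a non-reduced point. So the hull is nowhere reduced.

Thus the unobstructedness in [D] fails without the lattice hypothesis, already for threefolds.

*Proof of Corollary C.* First we show that there are no equations $\Psi$. This is clear for $g=0$. For $g>0$, the curve $C$ embeds in its Jacobian. By Weil's extension theorem, the rational map $X\dashrightarrow C$ is then a morphism. If some $C_U$ were projective, we would have $k[U]^T=k$. All orbit closures in $U$ would then meet, and this invariant dominant morphism would be constant. So no $C_U$ is projective.

Let $F$ be a bounded face of $\mathcal S_p$ other than a lattice vertex, and write $H_F$ for the scheme of its graph. The polyhedral divisor $F\otimes\{0\}$ on $\mathbb A^1$ defines the toric variety $X_F$ of the cone over $F\times\{1\}$. By Lemma 2, the ring
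$$A(p,F)=k[X_F]\otimes_{k[t]}\mathcal O_{C,p}$$
is a localization of the ring of a chart of $X$, so it is regular. By faithful flatness, $X_F$ is smooth along $t=0$. Elsewhere it is a torus.

So the cone over $F$ is regular. In particular, $F$ has a non-lattice vertex or an edge of length one, and its graph is essential. The smooth affine variety $X_F$ has $T^1=0$. By Theorem A, the cone $H_F^\circ$ is a reduced point. Hence $H_F\cong\mathbb A^1$ is the translation orbit of the origin.

An unbounded pointed polyhedron deformation retracts onto its relative boundary. Applying this in order of decreasing dimension retracts $N_{\mathbb R}$ onto the union of the bounded faces of $\mathcal S_p$. So the cycles of $\Gamma_p$ are generated by the boundaries of bounded $2$-faces.

A point of $H_{\Gamma_p}$ over any ring is therefore a compatible family of points of the $H_F$. This is a choice of scalars $a_F$, one for each bounded face other than a lattice vertex, with $a_F=a_{F'}$ whenever $F'\subset F$. Thus $H_{\Gamma_p}\cong\mathbb A^{m_p}$, and $p$ is essential exactly when $m_p>0$. Now apply Theorem A. ∎

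## 6. Polyhedral divisors on projective space

Let $\mathcal D$ be any proper polyhedral divisor on $\mathbb P^c$ with $c\ge1$. Put $h(u)=\deg\lfloor\mathcal D(u)\rfloor$. Choose coordinates such that $(1:0:\dots:0)$ lies on no $P$ with $\Delta_P\ne\sigma$. Call a form of degree $j$ *monic* if its coefficient of $x_0^j$ is $1$.

Let $\mathcal H$ be the affine scheme of families of monic forms $F_{u,u'}$, indexed by $u,u'\in\omega\cap M$, of degree $h(u+u')-h(u)-h(u')$, such that
$$F_{u,u'}=F_{u',u},\qquad F_{u,u'}F_{u+u',u''}=F_{u',u''}F_{u,u'+u''}.\tag{6}$$
It carries the algebra
$$\mathbf B=\bigoplus_{u\in\omega\cap M}k[\mathcal H][x_0,\dots,x_c]_{h(u)}\,z_u,\qquad z_uz_{u'}=F_{u,u'}z_{u+u'},$$
which is free over $k[\mathcal H]$. The monic equations of the divisors $\lfloor\mathcal D(u+u')\rfloor-\lfloor\mathcal D(u)\rfloor-\lfloor\mathcal D(u')\rfloor$ give a point $[\mathcal D]\in\mathcal H$ with fibre $X(\mathcal D)$.

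**Theorem E.**

1. *$\mathcal H$ and $\operatorname{Spec}\mathbf B$ are of finite type. The family is a formally versal equivariant deformation of $X(\mathcal D)$ at $[\mathcal D]$, and*
$$T^1(X(\mathcal D))_0=\operatorname{coker}\big(H^0(T_{\mathbb P^c})\to T_{[\mathcal D]}\mathcal H\big),$$
*where vector fields act by moving the hypersurfaces $F_{u,u'}=0$.*
2. *Suppose all $\Delta_P$ are lattice polyhedra, and let $\Delta=\sum_P\deg(P)\Delta_P$. Then $\mathcal H$ is the scheme of monic forms $G_e$ of degree $\ell_e$, one for each unoriented bounded edge of $\Delta$, such that*
$$\prod_{e\in\gamma}G_e^{\,u(d_e)}=1$$
*for all closed paths $\gamma$ and all $u\in M$. In particular, in this case the hull is smooth if $n\le2$, whatever the complexity $c$.*

*Proof.* We use the following fact. A solution of (6) with values in an abelian group $G$ has the form $F_{u,u'}=\phi(u+u')/\phi(u)\phi(u')$. Indeed, it defines a cancellative commutative monoid structure on $G\times(\omega\cap M)$. The group completion is an extension of the free abelian group $M$ by $G$, so it splits.

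*Finite type.* Subdivide $\omega$ into finitely many cones on which $\mathcal D$ is linear. Let $\mu$ be a common denominator of all vertices. If $u$ and $w$ lie in one cone, then $F_{u,\mu w}$ has degree zero, so it equals $1$.

The pairs $(u,u')$ with $u$, $u'$ and $u+u'$ in three prescribed cones form a finitely generated monoid. For $(u,u')$ and $(w,w')$ in this monoid, computing $z_uz_{u'}z_{\mu w}z_{\mu w'}$ in two ways gives
$$F_{u+\mu w,\,u'+\mu w'}=F_{u,u'}F_{\mu w,\mu w'}.$$
So all the forms are products of finitely many of them, and $\mathcal H$ is of finite type.

For $u,w$ in one cone with $h(u)\ge0$, we have $\mathbf B_u\mathbf B_{\mu w}=\mathbf B_{u+\mu w}$, because $h(\mu w)\ge0$. The lattice points of the cone form a finitely generated module over the monoid of their $\mu$-multiples. Those with $h(u)\ge0$ form a submodule, which is again finitely generated. So $\mathbf B$ is finitely generated.

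*Versality.* Let $R'\to R$ be a small extension with kernel $I$. Let $F\in\mathcal H(R)$ be centred at $[\mathcal D]$, and let $B'$ extend the corresponding deformation to $R'$. By Theorem D, $B'=H^0(Y',\mathcal B')$, where $(Y',\mathcal B')$ extends $\big(\mathbb P^c_R,\bigoplus\mathcal O(h(u))z_u\big)$.

Since $H^1(T_{\mathbb P^c})=H^1(\mathcal O_{\mathbb P^c})=0$, the identifications of the space and of each line bundle extend over $R'$. Multiplication in $\mathcal B'$ is then given by forms that lift the $F_{u,u'}$ and satisfy (6). Their leading coefficients are a solution of (6) with values in $1+I$. By the fact above, we can rescale the $z_u$ by elements of $1+I$ to make the forms monic. This gives the required lift of $F$.

By Theorem D, an isomorphism between two first-order families of this shape consists of an infinitesimal automorphism of $\mathbb P^c$ and a rescaling of the $z_u$. A monic form is determined by its hypersurface. This gives the formula for $T^1$.

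*The lattice case.* Here $h(u)=\min u(\Delta)$. Write a point of $\mathcal H$ as $\phi(u+u')/\phi(u)\phi(u')$, where $\phi$ takes values in the group of quotients of monic forms. By degrees, $\phi$ is multiplicative on the normal cone of each vertex $v$ of $\Delta$. So it extends from that cone to a homomorphism $\phi_v$ on $M$.

For an edge $e=(v,v')$, the homomorphisms $\phi_v$ and $\phi_{v'}$ agree on $d_e^\perp$. Hence $\phi_{v'}(u)/\phi_v(u)=G_e^{u(d_e)}$ for a unique $G_e$, and the cycle relations hold. Take $u_1$ with $u_1(d_e)=1$, and let $w$ be a large multiple of a lattice point in the relative interior of the normal cone of $e$. Then $G_e=F_{w+u_1,w-u_1}$, which is a monic form of degree $\ell_e$.

Conversely, forms $G_e$ satisfying the cycle relations determine the $\phi_v$ up to a common factor. Put $\phi(u)=\phi_v(u)$ for a $u$-minimal vertex $v$. By Lemma 1, this is well defined, and for every vertex $v$ the quotient $\phi_v(u)/\phi(u)$ is a monic form of degree $u(v)-h(u)$. Taking $v$ to be $(u+u')$-minimal shows that $\phi(u+u')/\phi(u)\phi(u')$ is a monic form of the required degree. The two constructions are inverse.

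Finally, $\sigma\ne0$ because $\mathcal D(0)=0$ is not big. So for $n\le2$ the graph of $\Delta$ has no cycles, and $\mathcal H$ is an affine space. ∎

## References

- [A1] K. Altmann, *The versal deformation of an isolated toric Gorenstein singularity*, Invent. Math. 128 (1997), 443–479.
- [A2] K. Altmann, *One parameter families containing three-dimensional toric Gorenstein singularities*, in: Explicit Birational Geometry of 3-folds, LMS Lecture Note Series 281, 2000.
- [ACF] K. Altmann, A. Constantinescu, M. Filip, *Versality in toric geometry*, arXiv:2005.01884.
- [AH] K. Altmann, J. Hausen, *Polyhedral divisors and algebraic torus actions*, Math. Ann. 334 (2006), 557–607.
- [AHS] K. Altmann, J. Hausen, H. Süß, *Gluing affine torus actions via divisorial fans*, Transform. Groups 13 (2008), 215–242.
- [AK] K. Altmann, L. Kastner, *Negative deformations of toric singularities that are smooth in codimension two*, arXiv:1109.3344.
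- [D] R. Devyatov, *Equivariant deformations of algebraic varieties with an action of an algebraic torus of complexity 1*, arXiv:1406.7736.
- [F1] M. Filip, *Deformations of an affine Gorenstein toric pair*, arXiv:2006.12960.
- [F2] M. Filip, *Minkowski decompositions and universal equivariant deformations of toric pairs*, arXiv:2610.10230.
- [IT] N. Ilten, C. Turo, *Deformations of smooth complete toric varieties: obstructions and the cup product*, arXiv:1812.09254.
- [IV] N. Ilten, R. Vollmert, *Deformations of rational T-varieties*, J. Algebraic Geom. 21 (2012), 531–562.
- [MN1] G. Martínez-Núñez, *Polyhedral divisors and algebraic torus actions over arbitrary fields*, arXiv:2506.22734.
- [MN2] G. Martínez-Núñez, *Divisorial fans and algebraic torus actions over arbitrary fields*, arXiv:2512.22432.
- [P] H. Pinkham, *Deformations of normal surface singularities with $\mathbb C^\ast$ action*, Math. Ann. 232 (1978), 65–84.
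- [S] M. Schlessinger, *Functors of Artin rings*, Trans. Amer. Math. Soc. 130 (1968), 208–222.
- [St] The Stacks Project, chapter *Formal Deformation Theory*.
- [W] J. Wahl, *Equisingular deformations of normal surface singularities, I*, Ann. of Math. 104 (1976), 325–356.
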